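# Risk Preferences and Welfare under Unrestricted Limited Consideration

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study insurance choices made by agents whose risk preferences and consideration sets are both unobserved and may depend on each other in any way. The data are one cross-section, in which a single price index varies and claim probabilities vary over an arbitrarily small open set. Valuations are analytic in the claim probability, prices are nonlinear in coverage, and there are no three-way ties. Suppose that every agent considers the cheapest contract and at least one other. Then the distribution of preferences is identified with latent consideration sets if and only if it would be identified with observed ones, whatever the dimension of preferences. Without that condition on consideration, I obtain the sharp identification region in closed form. In a rank-dependent model with nonparametric utility, I then identify the distribution of probability distortions, both for the two-parameter Prelec family and for an infinite-dimensional family. If utility functions are ranked by risk aversion, along a scale that need not be known, the joint distribution of utility and distortion is identified. So is the distribution of the welfare loss from limited consideration.

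## 1 Introduction

This paper asks whether insurance choices can reveal why people buy the coverage they do. A household may hold a low deductible because its utility is very concave, because it overweights small probabilities, or because it never looked at the higher deductibles. The three explanations have different implications for welfare. They are also likely to be related, since cautious households may well be the ones that look at generous contracts.

Barseghyan and Molinari (2023), henceforth BM, show how much is at stake. In their data, allowing for limited consideration raises the estimated share of expected utility maximizers from 20 to 46 percent. Their identification theorem rests on three restrictions. Each agent belongs to one of finitely many known types. Preferences within a type are indexed by a scalar, so that in their application no one has both curved utility and distorted probabilities. Given type, consideration is independent of preferences.

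I remove all three restrictions by using variation in claim probabilities, a source of information that BM leave for future work. As in their setting, the prices of the contracts within a line of coverage (a *context*) move together, and consideration sets form over *bundles* of contracts. One context suffices. There are three main results.

1. **Consideration can be separated from preferences.** For each pair of bundles, the data reveal how many agents switch between them as prices fall, and the distribution of these agents' willingness to pay at every claim probability (Theorem 3.1). If everyone considers the cheapest bundle and at least one other, not observing consideration sets therefore costs nothing in terms of identification (Theorem 3.2). Otherwise it has a cost that can be computed exactly (Theorem 3.3).

2. **Probability distortions can be separated from utility curvature.** The distribution of distortions is identified with no functional form for utility (Theorem 4.1). If utility functions are ranked by risk aversion, the whole joint distribution is identified (Theorem 4.2).

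3. **Welfare losses are identified.** This covers the distribution of the loss from limited consideration and its dependence on preferences (Theorem 5.1).

The idea behind the first result is simple. If a loss were certain, everyone would value a one dollar cut in the deductible at one dollar. Under nonlinear pricing, the price at which an agent switches would then reveal which two contracts she is comparing. No one in the data faces a certain loss. But the moments of the switching prices are analytic in the claim probability, so the observed range determines what would happen there. The second result uses the opposite end of the scale, where losses are rare.

These gains require assumptions that BM's theorem does not make. The main ones are that valuations are analytic, that claim probabilities are exogenous, and that there are no three-way ties. My results concern identification only.

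Section 2 describes the model. Section 3 separates consideration from preferences, and Section 4 separates distortions from curvature. Section 5 turns to welfare. Section 6 relates the results to earlier work and discusses their limits. Proofs are in the Appendix.

## 2 Discrete Choice Under Risk with Latent Consideration

### 2.1 Insurance contracts as lotteries

There are $J\ge1$ contexts. Context $j$ offers $n_j\ge 2$ deductibles, $\bar d\ge d^j_1>\dots>d^j_{n_j}\ge0$. The premium for deductible $\ell$ is $g^j_\ell x^j+\delta^j$, where $x^j>0$ is the agent's base price and $0<g^j_1<\dots<g^j_{n_j}$ are common to all agents. A claim occurs with probability $\mu^j\in(0,1)$, and the agent then pays the deductible. The researcher observes $x=(x^j)$ and $\mu=(\mu^j)$.

A bundle $b=(b_1,\dots,b_J)$ selects one deductible in each context. The set of bundles is $\mathcal D$, and $o=(1,\dots,1)$ is the cheapest.

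### 2.2 Unobserved heterogeneity in preferences

An agent with preferences $\theta\in\Theta$ regards a loss of $d$ with probability $m$ as equivalent to a sure payment $r(\theta,d,m)$. As in BM, certainty equivalents add across contexts. Her cost of bundle $b$ is

$$K_b(\theta,x,\mu)=\sum_j\big[g^j_{b_j}x^j+\delta^j+r(\theta,d^j_{b_j},\mu^j)\big].$$

**Assumption 2.1 (Preferences).** *$\Theta$ is a compact metric space. At the offered deductibles:*

1. *$0\le r(\theta,d,m)\le d$, and $r$ is strictly increasing in $d$.*
2. *$r(\theta,d,m)\to0$ as $m\to0$ and $r(\theta,d,m)\to d$ as $m\to1$, uniformly in $\theta$.*
3. *Each $m_0\in(0,1)$ is the center of a complex disc, the same for all $\theta$, on which $r(\theta,d,\cdot)$ has a holomorphic extension that is jointly continuous in $(\theta,m)$.*

The space $\Theta$ may be infinite-dimensional, and it may be a union of several types. Single crossing in $\theta$ is not required. A leading example is

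$$r=\nu^{-1}\log\big(1+\Omega(m)(e^{\nu d}-1)\big),$$

where $\nu$ is the coefficient of absolute risk aversion and $\Omega$ is a probability distortion. BM's two types are the cases $\Omega(m)=m$, which is CARA expected utility, and $\nu=0$, which is the dual theory of Yaari (1987).

### 2.3 Unobserved heterogeneity in consideration sets

The agent evaluates only the bundles in a nonempty set $C\subseteq\mathcal D$.

**Assumption 2.2 (Exogeneity).** *$(\theta,C)$ is independent of $(x,\mu)$.*

Everything may be read conditionally on further covariates. The joint law $\Pi$ of $(\theta,C)$ is called a *population*. It need not have a density, and the dependence between $\theta$ and $C$ is unrestricted. The marginal law of $\theta$ is $F$.

### 2.4 Optimal choice as prices fall

The agent chooses the bundle $b^*$ that minimizes $K_b$ over $C$, breaking ties in favor of the lower premium. I use only prices on one ray, $x=\tau e$, where $e\in(0,\infty)^J$ is fixed and $\tau>0$ is a price index. Up to a constant, $K_b=G_b\tau+R_b$, where

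$$G_b=\sum_jg^j_{b_j}e^j,\qquad R_b(\theta,\mu)=\sum_jr(\theta,d^j_{b_j},\mu^j).$$

I take $e$ such that the $G_b$ are distinct, and write $a<b$ when $G_a<G_b$. For $a<b$, the agent strictly prefers $b$ exactly when $\tau$ is below the *cutoff*

$$W_{ab}(\theta,\mu)=W_{ba}(\theta,\mu)=\frac{R_a(\theta,\mu)-R_b(\theta,\mu)}{G_b-G_a}.$$

As $\tau$ falls from infinity to zero, her choice moves through bundles $a_1<\dots<a_k$, starting from $a_1=\min C$. I call this sequence her *ladder*, and each pair $(a_i,a_{i+1})$ a *step*. She takes step $(a,b)$ at the price $W_{ab}>0$.

## 3 Identification Results

### 3.1 Restrictions on the covariates and the menu

**Assumption 3.1 (Observed data).** *For some open ball $M\subset(0,1)^J$, the choice probabilities $P_b(\tau,\mu)=\Pr(b^*=b\mid x=\tau e,\mu)$ are known for all $\tau>0$ and $\mu\in M$.*

The ball may be arbitrarily small. Cutoffs are bounded, so only a bounded range of prices matters. It is enough that these covariate values lie in the support of $(x,\mu)$. Indeed, for each $\mu$ the choice probabilities are right-continuous in $\tau$, and they are continuous in $(x,\mu)$ at all but countably many $\tau$. Base prices may be perfectly correlated across contexts.

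**Assumption 3.2 (Nonlinear pricing).** *No three of the points $(G_b,d^1_{b_1},\dots,d^J_{b_J})$, $b\in\mathcal D$, are collinear.*

**Assumption 3.3 (No three-way ties).** *For $\theta\in\Theta$ and $\mu\in M$, no cutoff is zero, and no three bundles have the same cost at any $\tau>0$.*

Both conditions can be checked from the price list and the class $\Theta$. Barseghyan, Molinari and Thirkettle (2021) verify the absence of three-way ties in their application. The next result gives primitive conditions.

**Proposition 3.1.** *Let Assumption 2.1 hold.*

1. *Under Assumption 3.3, the ladder of each $(\theta,C)$ is the same for all $\mu\in M$.*
2. *Suppose that within each context no three points $(d^j_\ell,g^j_\ell)$ are collinear, and no agent is indifferent among three deductibles at any positive price and any claim probability. If $J=1$, Assumptions 3.2 and 3.3 hold for every $e$ and $M$. If $J>1$, they hold for some $e$ and $M$.*

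The hypothesis of part 2 holds in the *convex case*, where $r$ is convex in $d$ and each premium schedule is strictly convex in $d$, because cost is then strictly convex in the deductible. For $J>1$ the proof uses covariate values at which the stakes in later contexts are small relative to those in earlier ones. If consideration sets are products across contexts, each context can instead be treated as a problem with $J=1$.

By part 1, the following do not depend on $\mu\in M$:

$$q_a=\Pi(\min C=a),\qquad \sigma_{ab}(A)=\Pi\big(\theta\in A,\ (a,b)\text{ is a step}\big).$$

The *step measure* $\sigma_{ab}$ describes the preferences of the agents who switch from $a$ to $b$. Adding arrivals and subtracting departures gives

$$P_a(\tau,\mu)=q_a+\sum_{b<a}\sigma_{ba}\{W_{ba}(\cdot,\mu)>\tau\}-\sum_{b>a}\sigma_{ab}\{W_{ab}(\cdot,\mu)>\tau\}.\tag{3.1}$$

### 3.2 Separating consideration from preferences

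For each $\mu$, (3.1) provides $|\mathcal D|-1$ independent equations in $\binom{|\mathcal D|}2$ unknown functions of $\tau$. Every term can nevertheless be recovered.

**Theorem 3.1.** *Let Assumptions 2.1, 2.2 and 3.1–3.3 hold. Two populations $\Pi$ and $\tilde\Pi$ generate the same data if and only if:*

1. *$q_a=\tilde q_a$ for every $a$; and*
2. *for every $a<b$ and every $\mu\in(0,1)^J$, the cutoff $W_{ab}(\cdot,\mu)$ has the same distribution, including total mass, under $\sigma_{ab}$ as under $\tilde\sigma_{ab}$.*

The data are thus as informative as a set of binary choice experiments, one for each step, each run at all claim probabilities on the agents who take that step.

The theorem needs no parametric model of preferences. In the convex case with one context, every considered contract is on the ladder. Hence $\Pr(b\in C)=q_b+\sum_{a<b}\sigma_{ab}(\Theta)$ is identified, and full consideration is testable.

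Neither variation in $\mu$ nor analyticity can be dropped. Take one context, three deductibles and a strictly convex premium schedule. Dual theory agents have $W_{ab}=c_{ab}\Omega(\mu)$, with constants $c_{12}>c_{13}>c_{23}$. Choose three distortions such that

$$c_{13}\Omega_1=c_{23}\Omega_2=c_{12}\Omega_3=y\quad\text{on }M.$$

Compare an equal mix of $(\Omega_1,\{1,3\})$ and $(\Omega_2,\{1,2\})$ with an equal mix of $(\Omega_2,\{1,2,3\})$ and $(\Omega_3,\{1,2\})$. In both populations the two choices are $\{2,3\}$ for $\tau<y$, then $\{1,2\}$ up to $c_{12}\Omega_2$, and contract 1 for everyone above that. Yet any known binary menu would tell the populations apart. Such distortions exist among infinitely differentiable functions when $M$ is a small interval, and within the Prelec family when $M$ is replaced by a single point.

### 3.3 Point identification and sharp bounds

**Definition 3.1.** *$\Theta$ is **binary identified** at $(a,b)$ if two probability measures on $\Theta$ coincide whenever they give $W_{ab}(\cdot,\mu)$ the same distribution for every $\mu\in(0,1)^J$.*

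This is identification in the textbook model, where everyone is known to choose between $a$ and $b$.

**Assumption 3.4 (Default).** *Almost surely, $o\in C$ and $|C|\ge2$.*

BM's empirical model also assumes that $o$ is always considered. Agents with $C=\{o\}$ reveal nothing about their preferences. If they are present, their share is identified and the results below describe everyone else.

**Theorem 3.2.** *Let Assumptions 2.1, 2.2 and 3.1–3.4 hold. The following statements about the class $\Theta$ are equivalent.*

1. *$F$ is identified in every population.*
2. *$F$ would be identified in every population if the researcher observed each agent's consideration set, together with choices at all prices and all claim probabilities.*
3. *$\Theta$ is binary identified at $(o,b)$ for every $b\ne o$.*

Under Assumption 3.4 each agent takes exactly one step out of $o$, so no one is counted twice. Without it, two agents who take one step each can resemble one agent who takes both. In the convex case, the three agents $(\theta,\{1,2\})$, $(\theta,\{2,3\})$ and $(\theta',\{1,2,3\})$ generate the same data when $\theta$ and $\theta'$ are interchanged.

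The next theorem measures this loss of information. Fix $\mu_0\in M$. Let $\bar\sigma=\sum_{a<b}\sigma_{ab}$ and $f_{ab}=d\sigma_{ab}/d\bar\sigma$. The net outflow from $a$ at prices above $\tau$, among agents with preferences $\theta$, is

$$N_a(\theta,\tau)=\sum_{b>a}f_{ab}(\theta)\mathbf 1\{W_{ab}(\theta,\mu_0)>\tau\}-\sum_{b<a}f_{ba}(\theta)\mathbf 1\{W_{ba}(\theta,\mu_0)>\tau\}.$$

At least this many such agents must start at $a$. Define

$$\underline S_a(A)=\int_A\sup_{\tau>0}N_a(\theta,\tau)\,d\bar\sigma,\qquad \underline F=\sum_a\underline S_a.$$

**Theorem 3.3.** *Let Assumptions 2.1, 2.2 and 3.1–3.3 hold, and let $\Theta$ be binary identified at every pair. Then all step measures are identified. The sharp identification region for $F$, given the data in Assumption 3.1, consists of all probability measures $\tilde F\ge\underline F$.*

A known share $\underline F(\Theta)$ of the population therefore has known preferences, and nothing can be said about the rest. The data themselves reveal whether that share is one.

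## 4 Utility Curvature and Probability Distortions

### 4.1 A rank-dependent model

It remains to show that rich classes of preferences are identified from binary choice. This is not automatic. Binary choice reveals a family of one-dimensional distributions indexed by a single claim probability, while preferences may have many dimensions.

Let $\theta=(v,\Omega)$ and

$$r(\theta,d,m)=\rho(v,d,\Omega(m)),\qquad \rho(v,d,\pi)=v^{-1}(\pi v(d)).$$

For a Bernoulli utility $u$ and initial wealth $y_0$, the function $v(d)=[u(y_0)-u(y_0-d)]/u'(y_0)$ is the disutility of losing $d$. Then $r$ is the rank-dependent certainty equivalent of the loss (Quiggin 1982). Adding $r$ to the premium is exact for CARA and linear utility. For other utility functions it assumes that the premium has no wealth effect on the evaluation of the risk.

**Assumption 4.1 (Utility).** *$v\in\mathcal V$, a set of holomorphic functions on a fixed connected complex neighborhood of $[0,\bar d]$ that is compact under locally uniform convergence. Each $v$ is real on $[0,\bar d]$, with $v(0)=0$, $v'(0)=1$ and $v'>0$ there.*

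This is a nonparametric class. For the distortions, put $t=\log(-\log m)$ and write $\Omega(m)=e^{-L(t)}$.

**Assumption 4.2 (Distortions).** *$\Omega\in\mathcal W$, where $\mathcal W$ is of one of two kinds.*

- *(P) $L(t)=\beta e^{\omega t}$, with $(\beta,\omega)$ in a compact subset of $(0,\infty)^2$.*
- *(S) $L(t)=\sum_{k\ge1}\beta_ke^{\lambda_kt}$, with $\beta$ in a compact subset of $\ell^1$. The known exponents $\lambda_k$ lie in a compact subinterval of $(0,\infty)$ and are linearly independent over $\mathbb Q$. Each $L$ is strictly increasing, and $L(t)\ge ce^{ct}$ for $t\ge0$, with a common $c>0$.*

Case (P) is the two-parameter family of Prelec (1998), $\Omega(m)=\exp(-\beta(-\log m)^\omega)$. BM use $\beta=1$. Case (S) allows infinitely many random coefficients. With infinitely many exponents, the finite sums in (S) are dense in the continuous functions on any compact interval of $t$.

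Throughout this section $\Theta$ is a closed subset of $\mathcal V\times\mathcal W$. Assumption 2.1 then holds (Lemma A.2).

### 4.2 Point identification results

Consider a step $(a,b)$ and a context in which $a$ and $b$ have different deductibles, $d>d'$. Let

$$w(v,\pi)=\rho(v,d,\pi)-\rho(v,d',\pi)$$

be the willingness to pay for the lower deductible when the claim receives decision weight $\pi$. Theorem 3.1 delivers the distribution of $w(v,\Omega(m))$, which confounds $v$ and $\Omega$. The next result separates them.

**Theorem 4.1.** *Let Assumptions 2.2, 3.1–3.3, 4.1 and 4.2 hold. For each step and each $\pi\in[0,1]$, the joint distribution of $(\Omega,w(v,\pi))$ under $\sigma_{ab}$ is identified. If Assumption 3.4 also holds, the population distribution of $\Omega$ is identified.*

In particular, the share of expected utility maximizers is identified, with arbitrary dependence among utility, distortion and consideration. In the convex case with one context, setting $\pi=\mu$ in (3.1) also gives the demand that would prevail if agents stopped distorting probabilities.

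Recovering utility itself calls for one more condition.

**Assumption 4.3 (Ranked curvature).** *For each $v\in\mathcal V$, the ratio $v/v'$ is strictly increasing on $[0,\bar d]$. If $(v_1,\Omega)$ and $(v_2,\Omega)$ are in the support of $F$, then $v_1'\ge v_2'$ on $[0,\bar d]$ or $v_2'\ge v_1'$ on $[0,\bar d]$.*

The first part makes willingness to pay increase with the decision weight. The second holds if agents with the same distortion can be ranked by Arrow–Pratt risk aversion. The researcher need not know the ranked family, and it may vary with $\Omega$.

**Theorem 4.2.** *Let Assumptions 2.2, 3.1–3.3 and 4.1–4.3 hold. Then all step measures are identified. If Assumption 3.4 also holds, the joint distribution $F$ of $(v,\Omega)$ is identified.*

**Corollary 4.1.** *Let utility be CARA, with $\nu$ in a compact interval, and let Assumption 4.2 hold. Then $\Theta$ is binary identified at every pair, so Theorems 3.2 and 3.3 apply.*

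For example, take one context with a strictly convex premium schedule, and let $\nu\ge0$. Under Assumptions 2.2 and 3.4, any compactly supported distribution of $(\nu,\beta,\omega)$ is identified from price variation and an arbitrarily short interval of claim probabilities.

If one keeps BM's division into two types, both of their functional forms can be discarded.

**Corollary 4.2.** *Let Assumptions 2.2 and 3.1–3.4 hold, and let there be two types. Expected utility agents have $\Omega(m)=m$ and satisfy Assumptions 4.1 and 4.3. Dual theory agents have $r=\Omega(m)d$, where $\Omega$ belongs to any class that satisfies Assumption 2.1 and in which $\Omega(m)/m\to\infty$ uniformly as $m\to0$. Then the following are identified: the share of each type, the distribution of $v$ in the first type, and the distribution of $\Omega(m)$ in the second type for every $m$.*

## 5 Implications for Welfare Analysis

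BM ask what households lose by not considering the whole menu, and what they would gain if two coverages were merged. They answer with a parametric model. The loss of an individual agent is

$$\Lambda(x,\mu)=\min_{b\in C}K_b(\theta,x,\mu)-\min_{b\in\mathcal D}K_b(\theta,x,\mu).$$

It depends on her valuation of bundles that she never considered. Let $\Delta_b(x)=\sum_j(g^j_{b_j}-g^j_1)x^j$ be the extra premium for $b$ over $o$.

**Theorem 5.1.** *Let Assumption 3.4 hold, together with the hypotheses of Theorem 3.3 or of Theorem 4.2.*

1. *For $x=\tau e$ and $\mu\in M$, the joint distribution of $(\theta,b^*)$ is identified. Hence so is the joint distribution of $\theta$ and $\Lambda(x,\mu)$.*
2. *At any $(x,\mu)$ such that choice probabilities are known at $(sx,\mu)$ for $s\ge1$, the mean loss is identified:*
$$E\Lambda(x,\mu)=\int\Big[K_o-\min_{b\in\mathcal D}K_b\Big]dF-\int_1^\infty\sum_b\Delta_b(x)\Pr(b^*=b\mid sx,\mu)\,ds.$$
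3. *At such $(x,\mu)$, the mean gain from replacing the menu by a fully considered merged coverage, with given premiums and claim probability $\sum_j\mu^j<1$, is identified.*

*Parts 2 and 3 also hold under the hypotheses of Corollary 4.2.*

Part 1 shows who bears the cost of limited consideration. It also allows choices to be evaluated by any other function of $\theta$, for instance with distortions removed. Parts 2 and 3 do not require the absence of ties at the covariate values where welfare is evaluated.

## 6 Discussion

This paper shows that variation in claim probabilities can separate utility curvature, probability distortions and consideration when all three are heterogeneous and mutually dependent.

The closest work is BM and Barseghyan, Molinari and Thirkettle (2021). With a single price index, the latter identify the distribution of a scalar preference parameter under independent consideration or specific forms of dependence. They allow general dependence when each alternative has its own excluded regressor, as does a companion result described in BM's concluding section. Cattaneo, Ma and Masatlioglu (2023) extend BM to context-dependent types. Barseghyan, Coughlin, Molinari and Teitelbaum (2021) let choice sets depend on both preferences and covariates, and obtain partial identification. Other routes to point identification use asymmetries in demand responses (Abaluck and Adams-Prassl 2021) or repeated choices (Aguiar and Kashaev 2025).

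Bhattacharya and Martin (2026) identify the welfare effects of price changes under arbitrary dependence between preferences and consideration. The second integral in Theorem 5.1 is a surplus calculation of that kind. They also show that in an unrestricted class of utilities, limited consideration is observationally equivalent to full consideration, which leaves the loss $\Lambda$ undetermined. Assumption 2.1 is what breaks that equivalence here.

Under full consideration, Barseghyan, Molinari, O'Donoghue and Teitelbaum (2013) use variation in claim probabilities to distinguish distortions from curvature. The same authors (2018) survey this literature. Chiappori, Salanié, Salanié and Gandhi (2019) identify preferences of unknown form when heterogeneity is one-dimensional, and Assumption 4.3 borrows their idea of an unknown ordered family. Ericson, Kircher, Spinnewijn and Starc (2021) and Aryal, Perrigne, Vuong and Xu (2024) identify the joint distribution of risk and risk aversion from variation in menus and from claims data, respectively.

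Several tools are also borrowed. Using moments and analyticity to compensate for limited regressor variation is established practice in random coefficient models (Beran and Millar 1994; Masten 2018). The rationally independent exponents in case (S) are taken from Gaillac and Gautier (2021), who use them in linear models. Decomposing flows into paths, as in Theorem 3.3, is familiar from random utility theory (Fiorini 2004). To my knowledge, the separation of steps in Theorem 3.1 and of distortions from nonparametric utility in Theorem 4.1 are new.

The results have three limits. First, they do not contain BM's theorem, which conditions on $\mu$, needs no analyticity, and applies to parts of the support. BM impose independence from $\mu$ only in their empirical model. Second, consideration may not respond to prices, and Assumption 3.3 is demanding for large menus that span several contexts. Third, analytic continuation is unstable, so nonparametric estimators should be expected to converge slowly. I do not study estimation or inference.

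## A Appendix: Proofs

For a measure $s$ and a map $H$, write $H_\#s$ for the image measure.

### A.1 Proof of Proposition 3.1

*Part 1.* A bundle $a\in C$ is on the ladder if and only if

$$\min_{b\in C,\,b<a}W_{ab}>\max\Big\{0,\max_{b\in C,\,b>a}W_{ab}\Big\}.$$

This condition depends only on the signs of the $W_{ab}$, $b\neq a$, and on the order of the positive ones. By Assumption 3.3 and continuity, these are constant on the connected set $M$. The display also shows that the ladder is measurable in $\theta$.

*Part 2.* Call $(e,\mu)$ *regular* if the $G_b$ are distinct and, for every $\theta$, no two bundles tie at $\tau=0$ and no three tie at any $\tau>0$. Given distinct $G_b$, regularity fails exactly when $W_{ab}=0$ or $W_{ab}=W_{ac}\ge0$ for some $\theta$ and distinct $a,b,c$. Since $\Theta$ is compact, the regular points form an open set.

For $J=1$ every point is regular, and Assumption 3.2 holds by hypothesis. Suppose that a regular point has been found for the first $J-1$ contexts, and call their bundles *old*. Let $T$ be twice the largest absolute old cutoff, and let $\gamma$ be the smallest gap between old values of $G$. By compactness there is $\eta>0$ such that, for all $\theta$, any two old costs differ by at least $\eta$ at $\tau=0$, and any three span a range of at least $\eta$ for $\tau\in[0,T]$.

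Let $\epsilon=\min\{\eta,\gamma T/4\}$. Choose $\mu^J$ so that $r(\theta,d^J_1,\mu^J)<\epsilon$ for all $\theta$. Then choose $e^J$ so small that $e^J(g^J_{n_J}-g^J_1)<\gamma/4$ and that, for $\tau\le T$, every agent strictly prefers lower deductibles in context $J$. The new values of $G$ are distinct.

For $\tau\le T$, the costs in context $J$ are distinct and differ by less than $\epsilon$. Tied bundles therefore have distinct old components whose costs differ by less than $\eta$. This excludes three-way ties, and two-way ties at zero.

For $\tau\ge T$, old costs differ by at least $\gamma\tau/2$, while costs in context $J$ differ by less than $\epsilon+\gamma\tau/4\le\gamma\tau/2$. Tied bundles then share their old component, and three-way ties are excluded by hypothesis. So a regular point exists.

Finally, suppose that Assumption 3.2 fails for $a<b<c$. Then the deductibles of $b$ are a convex combination of those of $a$ and $c$, with a weight $\lambda\in(0,1)$ that does not depend on $e$, and

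$$\sum_je^j\big[g^j_{b_j}-\lambda g^j_{a_j}-(1-\lambda)g^j_{c_j}\big]=0.$$

The bracket is nonzero in any context with $a_j\ne c_j$. Hence Assumption 3.2 fails only on finitely many hyperplanes of $e$, which cannot cover the open regular set. ∎

### A.2 Proofs of Theorems 3.1–3.3

**Lemma A.1.** *Let Assumption 2.1 hold. Let $s_i$ be finitely many finite signed measures on $\Theta$, and let each $H_i(\theta,\mu)$ be a linear combination of the functions $r(\theta,d,\mu^j)$. Suppose that $\sum_iH_i(\cdot,\mu)_\#s_i=0$ on a nonempty open set of $\mu$.*

1. *The sum vanishes for all $\mu\in(0,1)^J$.*
2. *Suppose that the indices are split into groups whose partial sums are concentrated on disjoint sets, for all $\mu$ in some nonempty open set. Then each partial sum vanishes for all $\mu\in(0,1)^J$.*

*Proof.* The $n$th moment $\sum_i\int H_i^n\,ds_i$ is real analytic on the connected set $(0,1)^J$, by Assumption 2.1(3). It vanishes on an open set, and hence everywhere. A compactly supported signed measure with zero moments is zero, which proves part 1. Mutually singular measures that sum to zero are each zero. So each partial sum in part 2 vanishes on an open set, and part 1 applies to it. ∎

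**Proof of Theorem 3.1.** Sufficiency follows from (3.1). For necessity, let $\tau\to\infty$ in (3.1) to get $q=\tilde q$.

Fix $a$. Put $s_b=\sigma_{ba}-\tilde\sigma_{ba}$ for $b<a$, and $s_b=\tilde\sigma_{ab}-\sigma_{ab}$ for $b>a$. For $\mu\in M$, the measure $\sum_{b\ne a}W_{ab}(\cdot,\mu)_\#s_b$ is concentrated on $(0,\infty)$, because steps are taken at positive prices. By (3.1) it gives zero mass to every interval $(\tau,\infty)$ with $\tau>0$. So it is zero.

Let $\mu^j\to1$ and $\mu^i\to0$ for $i\ne j$. Then, uniformly in $\theta$,

$$W_{ab}(\theta,\mu)\to c^j_b=\frac{d^j_{a_j}-d^j_{b_j}}{G_b-G_a}.$$

Group the bundles $b$ by the value of $c^1_b$. Near the first of these corners, the cutoffs of different groups lie in disjoint intervals. By Lemma A.1, the sum over each group vanishes for all $\mu$. Split each group by $c^2_b$, apply the lemma again, and continue up to $c^J_b$.

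If $c^j_b=c^j_{b'}$ for all $j$ and $b\neq b'$, the points of Assumption 3.2 that correspond to $a,b,b'$ are collinear. The final groups are therefore singletons, and $W_{ab}(\cdot,\mu)_\#s_b=0$ for every $b$ and $\mu$. ∎

**Proof of Theorem 3.2.** Statement 1 clearly implies statement 2.

If statement 3 fails at $b$, two distinct laws give $R_o-R_b$ the same distribution for every $\mu$. Combine each with $C=\{o,b\}$. The choice depends only on whether $R_o-R_b$ exceeds $\Delta_b(x)$, so statement 2 fails.

Now assume statement 3, and let two populations generate the same data. By Theorem 3.1, $\sigma_{ob}$ and $\tilde\sigma_{ob}$ have the same mass and give $W_{ob}(\cdot,\mu)$ the same distribution for all $\mu$. Hence they coincide. By Assumption 2.1(1), $W_{ob}>0$ for all $b\ne o$. Under Assumption 3.4 each agent therefore takes exactly one step out of $o$, and

$$F=\sum_{b\ne o}\sigma_{ob}.\tag{A.1}$$

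Thus $F=\tilde F$. ∎

**Proof of Theorem 3.3.** The step measures are identified by Theorem 3.1 and Definition 3.1. Hence so is $\underline F$.

Let $S_a(A)=\Pi(\theta\in A,\min C=a)$, so that $F=\sum_aS_a$. The counting that gives (3.1) also gives, at $(\tau e,\mu_0)$,

$$\Pi(\theta\in A,\ b^*=a)=S_a(A)-\int_AN_a(\theta,\tau)\,d\bar\sigma.\tag{A.2}$$

The left side is nonnegative. Also, $N_a$ is a right-continuous step function of $\tau$ that vanishes for large $\tau$. Taking the supremum over rational $\tau$ gives $S_a\ge\underline S_a\ge0$. So $F\ge\underline F$ in every population that generates the data.

Conversely, let $\tilde F\ge\underline F$ be a probability measure. The numbers $u_a=q_a-\underline S_a(\Theta)$ are nonnegative and sum to $u=1-\underline F(\Theta)$. Set

$$\tilde S_a=\underline S_a+(u_a/u)(\tilde F-\underline F),$$

omitting the last term if $u=0$. Then $\tilde S_a(\Theta)=q_a$ and $\sum_a\tilde S_a=\tilde F$.

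Take densities with respect to $\tilde F+\bar\sigma$, and argue for each $\theta$. Place at each bundle $a$ a mass equal to the density of $\tilde S_a$. Go through the positive cutoffs at $\mu_0$ in decreasing order. At $W_{ab}$, with $a<b$, move from $a$ to $b$ a mass equal to the density of $\sigma_{ab}$, drawn proportionally from the mass then at $a$. By Assumption 3.3, no bundle takes part in two moves at the same price. Since $\tilde S_a\ge\underline S_a$, the required mass is always available.

These finitely many measurable operations divide the mass among paths $a_1<\dots<a_k$ with positive, strictly decreasing cutoffs. Such a path is the ladder of the set $\{a_1,\dots,a_k\}$. Assign that set as $C$. The resulting population has marginal $\tilde F$ and the original $q_a$ and $\sigma_{ab}$. By Proposition 3.1 and (3.1), it generates the same data. ∎

### A.3 Proof of Theorem 4.1

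**Lemma A.2.** *Under Assumptions 4.1 and 4.2, $\rho(v,d,\cdot)$ extends holomorphically to a complex neighborhood of $[0,1]$ that does not depend on $v$. The extension is jointly continuous in $(v,\pi)$, and Assumption 2.1 holds.*

*Proof.* Apply the holomorphic implicit function theorem to $v(y)=\pi v(d)$, using $v'>0$, and cover the compact set $\mathcal V\times[0,1]$ by finitely many of the resulting neighborhoods. The local extensions agree on overlaps by the identity theorem.

In both cases of Assumption 4.2, $L$ is entire in $t$ and jointly continuous in $t$ and its parameters. It tends to zero uniformly as $t\to-\infty$, and $L(t)\ge ce^{ct}$ for $t\ge0$ and some $c>0$. Assumption 2.1 now follows from $\rho(v,d,0)=0$, $\rho(v,d,1)=d$, and the strict monotonicity of $v$. ∎

**Lemma A.3.** *Let Assumptions 4.1 and 4.2 hold, and fix $d>d'$. Let $s$ be a finite signed measure on $\Theta$ whose image under $\theta\mapsto w(v,\Omega(m))$ is zero for every $m\in(0,1)$. Then its image under $\theta\mapsto(\Omega,w(v,\pi))$ is zero for every $\pi\in[0,1]$.*

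*Proof.* We have $w(v,0)=0$ and $\partial_\pi w(v,0)=v(d)-v(d')>0$. By Lemma A.2 there is $\epsilon>0$ such that $w(v,\pi)=\pi e^{A(v,\pi)}$ for $|\pi|<2\epsilon$. Here $A$ is holomorphic in $\pi$, jointly continuous, and real for real $\pi$. Put $\xi(v)=A(v,0)$. For $z\in\mathbb C$, expand

$$e^{zA(v,\pi)}=\sum_{n\ge0}Q_n(z,v)\pi^n.$$

Each $Q_n$ equals $e^{z\xi(v)}$ times a polynomial in $z$ of degree at most $n$, with coefficients continuous in $v$. By Cauchy's estimate, $\epsilon^n|Q_n(z,v)|$ is bounded uniformly in $n$ and $v$, for $z$ in any compact set.

I prove by induction on $n$ that

$$\int\psi(\Omega)\,Q_n(z,v)\,ds=0\quad\text{for all }z\in\mathbb C\text{ and all continuous }\psi.\tag{A.3}$$

Assume (A.3) for all indices below $n$. For $n=0$ this assumes nothing.

*Step 1: isolating the $n$th term.* At fixed $m$, the function $w(v,\Omega(m))$ is bounded and bounded away from zero. The hypothesis therefore gives $\int w(v,\Omega(m))^z\,ds=0$ for every $z\in\mathbb C$. For $t$ so large that $e^{-L(t)}\le\epsilon/2$ throughout $\mathcal W$, this reads

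$$\sum_{i\ge n}\int e^{-(z+i)L(t)}Q_i(z,v)\,ds=0,$$

since the terms with $i<n$ vanish by induction. Put $z=\zeta-n$ with $|\zeta|\le1/2$. The terms with $i>n$ sum to $O(\sup_{\mathcal W}e^{-L(t)/2})$. Hence, uniformly in such $\zeta$,

$$\Phi(\zeta,t):=\int e^{-\zeta L(t)}Q_n(\zeta-n,v)\,ds=O\big(\exp(-ce^{ct}/2)\big)\quad\text{as }t\to\infty.$$

*Step 2: the isolated term is exactly zero.* Let $\gamma_i(v)$ be the $i$th derivative of $\zeta\mapsto Q_n(\zeta-n,v)$ at zero. By Cauchy's estimate, each function

$$\Phi_k(t):=\partial_\zeta^k\Phi(0,t)=\sum_{i=0}^k\binom ki\int\gamma_i(v)\,(-L(t))^{k-i}\,ds$$

obeys the same bound. In both cases of Assumption 4.2, expanding the powers of $L$ gives $\Phi_k(t)=\int e^{\lambda t}\,\chi_k(d\lambda)$ for a finite signed measure $\chi_k$ with compact support. When the real part of $y$ is large,

$$\int_0^\infty e^{-yt}\Phi_k(t)\,dt=\int\frac{\chi_k(d\lambda)}{y-\lambda}.$$

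The left side is entire in $y$, because $\Phi_k$ decays faster than any exponential. The right side is holomorphic outside a disc and vanishes at infinity. By Liouville's theorem both are zero. So all moments of $\chi_k$ vanish, and $\chi_k=0$ for every $k$.

*Step 3: conditioning on the distortion.* I claim that

$$\int\psi(\Omega)\gamma_i(v)\,ds=0\quad\text{for all }i\text{ and all continuous }\psi.\tag{A.4}$$

Summing the Taylor series in $\zeta$ then gives (A.3).

In case (S), let $\alpha$ be a finitely supported multi-index and take $k=i+|\alpha|$. By rational independence, distinct multi-indices give distinct points $\sum_l\alpha_l\lambda_l$. The mass of $\chi_k$ at the point that corresponds to $\alpha$ is therefore a nonzero multiple of $\int\gamma_i\beta^\alpha\,ds$. So this integral is zero, and (A.4) follows from the Stone–Weierstrass theorem.

In case (P), write $Q_n(\zeta-n,v)=e^{\zeta\xi}\sum_{l=0}^n\eta_l(v)\zeta^l$. The identity $\Phi_k(t)=0$ says that

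$$\int\sum_{l=0}^n(-1)^l\eta_l\,h^{(l)}(L(t)-\xi)\,ds=0$$

for $h(Y)=(-Y)^k$. It therefore holds for every polynomial $h$. For large $t$, the values of $L(t)-\xi$ lie in a compact subinterval of $(0,\infty)$, on which polynomials are dense in $C^n$. So the identity also holds for $h(Y)=Y^z$ with real $z\ge0$.

There is a constant $B$ such that $|\xi|\le B$ and $|\gamma_i|\le B^{i+1}$ for all $i$ and $v$. Once $L(t)>2B$ throughout $\mathcal W$, expanding $h^{(l)}$ around $L(t)$ gives

$$\sum_{i\ge0}(-1)^i\binom zi\int\gamma_i\,L(t)^{z-i}\,ds=0.\tag{A.5}$$

Suppose that (A.4) holds for $i<k$. Fix $y>0$, and take $z=k+y/t$ with $t\ge y$. The terms of (A.5) with $i<k$ vanish. Moreover,

$$L(t)^{z-k}=\beta^{y/t}e^{\omega y}$$

is bounded. Cauchy's estimate for $(1+u)^z$ on the unit disc gives $|\binom zi|\le2^{k+1}$ for all $i$. The terms with $i>k$ thus sum to $O(\sup_{\mathcal W}1/L(t))=O(e^{-ct})$.

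Since $\binom zk\ge1$, the entire function

$$\varphi(u)=\int\gamma_k\,e^{\omega y}\beta^{uy}\,ds$$

satisfies $\varphi(1/t)=O(e^{-ct})$. It vanishes to infinite order at zero, and hence identically. Therefore $\int\gamma_ke^{\omega y}\beta^{y'}ds=0$ for all $y>0$ and $y'\in\mathbb R$. The functions $e^{\omega y}\beta^{y'}$ span an algebra that separates points and vanishes nowhere. Stone–Weierstrass gives (A.4) for $i=k$, which completes both inductions.

*Conclusion.* By (A.3), $\int\psi(\Omega)w(v,\pi)^z\,ds=0$ for small $\pi>0$ and every integer $z\ge0$. By Lemma A.2 the integral is analytic in $\pi$ near $[0,1]$, so it vanishes on that whole interval. A last application of Stone–Weierstrass proves the lemma. ∎

**Proof of Theorem 4.1.** Let two populations generate the same data, and put $s=\sigma_{ab}-\tilde\sigma_{ab}$. By Theorem 3.1, $W_{ab}(\cdot,\mu)_\#s=0$ for all $\mu$. Set $\mu^j=m$ in the selected context, and let the other claim probabilities tend to zero. Then $W_{ab}$ converges uniformly to a nonzero constant times $w(v,\Omega(m))$. So Lemma A.3 applies to $s$. The statement about the population follows from (A.1). ∎

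### A.4 Proofs of Theorem 4.2 and its corollaries

**Proof of Theorem 4.2.** Let two populations satisfy Assumption 4.3 and generate the same data. Fix a step, and write $\sigma$ and $\tilde\sigma$ for its two step measures.

*Step 1: $w(v,\cdot)$ determines $v$.* We have $\pi\,\partial_\pi\rho=v(\rho)/v'(\rho)$. Since $v/v'$ is strictly increasing, $w(v,\cdot)$ is strictly increasing.

Let $\kappa=v(d')/v(d)\in[0,1)$. Then $\rho(v,d',\pi)=\rho(v,d,\kappa\pi)$, and telescoping gives

$$\rho(v,d,\pi)=\sum_{n\ge0}w(v,\kappa^n\pi).$$

At $\pi=1$ the left side is $d$. The right side is strictly increasing in $\kappa$, so $w(v,\cdot)$ determines $\kappa$. It therefore determines $\rho(v,d,\cdot)$, whose inverse is $v/v(d)$ on $[0,d]$. The normalization $v'(0)=1$ and analyticity then determine $v$.

*Step 2: reduction to an index.* Expand $w(v,\pi)/\pi=\sum_{n\geq 0}c_n(v)\pi^n$ near zero, where $c_0=v(d)-v(d')$. Suppose that two points in the support of $F$ have the same $\Omega$ and the same $c_0$. Their derivatives $v'$ are ordered and have equal integrals over $[d',d]$. So they agree there, and the two points coincide by analyticity.

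The continuous map $\theta\mapsto(\Omega,c_0)$ is thus injective on the compact support of $F$, and it has a continuous inverse. The same holds for $\tilde F$.

Divide $w$ by $\pi$ in Theorem 4.1 and let $\pi\to0$. This shows that $(\Omega,c_0)$ has the same image measure $H$ under $\sigma$ and $\tilde\sigma$. Hence $v=V(\Omega,c_0)$ under $\sigma$ and $v=\tilde V(\Omega,c_0)$ under $\tilde\sigma$, for measurable maps $V$ and $\tilde V$.

*Step 3: the two maps agree.* Let $n\ge1$, and suppose that $c_i(V)=c_i(\tilde V)$ holds $H$-almost everywhere for $i<n$. This is true for $n=1$. By Theorem 4.1, for continuous $\psi$ and polynomial $h$,

$$\int\psi(\Omega)\Big[h\big(w(V,\pi)/\pi\big)-h\big(w(\tilde V,\pi)/\pi\big)\Big]dH=0.$$

Divide by $\pi^n$ and let $\pi\to0$. The expansions are uniform in $v$, so

$$\int\psi(\Omega)\,h'(c_0)\big[c_n(V)-c_n(\tilde V)\big]dH=0.$$

By Stone–Weierstrass, $c_n(V)=c_n(\tilde V)$ almost everywhere. By induction and analyticity, $w(V,\cdot)=w(\tilde V,\cdot)$ almost everywhere. Step 1 gives $V=\tilde V$, so $\sigma=\tilde\sigma$. The statement about $F$ follows from (A.1). ∎

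**Proof of Corollary 4.1.** For CARA utility, $v'(d)=e^{\nu d}$ and $v/v'=\int_0^de^{-\nu y}dy$. So every probability measure on $\Theta$ satisfies Assumption 4.3. The proofs of Theorems 4.1 and 4.2 use only that the two measures give $W_{ab}(\cdot,\mu)$ the same distribution for all $\mu$. They therefore establish binary identification. ∎

**Proof of Corollary 4.2.** Let two populations generate the same data, and fix a step $(o,b)$. As in the proof of Theorem 4.1, $r(\theta,d,m)-r(\theta,d',m)$ has the same distribution under the two step measures, for every $m$.

For expected utility agents this quantity is at most $Bm$, for a constant $B$. For dual theory agents it equals $\Omega(m)(d-d')$, which exceeds $Bm$ for all small $m$. By Lemma A.1(2), the distributions agree for each type separately, at every $m$.

This identifies the mass of each type and the distribution of $\Omega(m)$ in the second. In the first type it identifies the distribution of $w(v,\pi)$ for all $\pi$, and the proof of Theorem 4.2 then identifies that of $v$. Summing over $b$ as in (A.1) completes the proof. ∎

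### A.5 Proof of Theorem 5.1

The step measures and $F$ are identified. Under Assumption 3.4, $S_o=F$ and $S_a=0$ for $a\ne o$. Equation (A.2), which holds for every $\mu_0\in M$, proves part 1.

For part 2, consider one agent and let

$$U(s)=\max_{b\in C}\big[R_o-R_b-s\Delta_b(x)\big].$$

This is her gain over $o$ at prices $sx$. Since $o\in C$, the function $U$ vanishes for large $s$. It is piecewise linear, with slope $-\Delta_{b^*}(x)$, where $b^*$ is her choice at $sx$. Hence $U(1)=\int_1^\infty\Delta_{b^*}(x)\,ds$. Taking expectations in

$$\Lambda=K_o-\min_{b\in\mathcal D}K_b-U(1)$$

gives the formula.

For part 3, the mean cost before the intervention is $\int K_o\,dF-E\,U(1)$. The cost after it is a known function of $\theta$. Both means are identified.

Finally, $K_o$ and $\min_{\mathcal D}K_b$ are sums over contexts. For a dual theory agent, each summand depends on $\Omega$ only through one value $\Omega(\mu^j)$. Her cost after the merger depends only on $\Omega(\sum_j\mu^j)$. The distributions identified in Corollary 4.2 therefore suffice for parts 2 and 3. ∎
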